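\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\new}{\mathrm{new}}

\title[The largest simple Hecke submodule]{A short proof of the $\log\log N$ bound for the largest simple Hecke submodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin, Perret-Gentil and Radziwi\l\l{} proved that, for $k\ge2$ even and $N$ large, $S_k(\Gamma_0(N);\Q)^{\new}$ has a simple Hecke submodule of dimension $\gg_k\log\log N/\log(2p)$, where $p$ is the least prime not dividing $N$. We give a simpler proof, in which one telescoping identity replaces the effective equidistribution of Hecke eigenvalues and Deligne's bound is not needed. With Deligne's bound, the same argument gives their explicit estimate for forms with nebentypus.
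\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be even and let $N\ge1$. Under the Hecke operators $T_n$ with $(n,N)=1$, the space $S_k(\Gamma_0(N);\Q)^{\new}$ splits into simple modules, one for each $\Gal(\overline\Q/\Q)$-orbit of newforms. The module attached to $f=\sum_{n\ge1}a_f(n)e^{2\pi inz}$ has dimension equal to the size of the orbit of $f$, which is the degree of the Hecke field
\[K_f=\Q\big(a_f(n):(n,N)=1\big).\]
We write $d_{k,N}$ for the largest of these dimensions.

Tsaknias' extension \cite{Tsa14} of Maeda's conjecture predicts that, for square-free $N$ and large $k$, there are only $2^{\omega(N)}$ orbits. This suggests that $d_{k,N}$ should be almost as large as $N$. Far less is known. Along levels prime to a fixed prime $p$, Serre \cite{Ser97} deduced that $d_{k,N}\to\infty$ from the equidistribution of the eigenvalues of $T_p$. Quantitative versions due to Royer \cite{Roy00} and Murty--Sinha \cite{MS09} lead to bounds of order $\sqrt{\log\log N}$, recently carried over to Atkin--Lehner eigenspaces in \cite{KMRX26}. At special prime levels congruences do better: Billerey--Menares \cite{BM16} reached $\log N$ on a set of primes of lower density at least $3/4$, and Lipnowski--Schaeffer \cite{LS16} reached $\log\log N$ for $k=2$ and primes $N\equiv7\pmod 8$.

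For general levels, the best bound we know of is due to Bettin, Perret-Gentil and Radziwi\l\l{} \cite{BPR18}. The purpose of this note is to prove it more simply.

\begin{theorem}[{\cite[Theorem 1]{BPR18}}]\label{thm1}
Let $k\ge2$ be even, and let $p_N$ be the least prime not dividing $N$. For all sufficiently large $N$,
\[d_{k,N}\ge\frac{2}{3k}\cdot\frac{\log\log N}{\log(2p_N)}.\]
\end{theorem}

We also recover their explicit version with nebentypus, with the same constants.

\begin{theorem}[{\cite[Theorem 2]{BPR18}}]\label{thm2}
Let $k\ge2$ be an integer, $p\nmid N$ a prime, and $\chi$ a character modulo $N$ of conductor $N_\chi$, with $\chi(-1)=(-1)^k$. Exclude the case
\begin{equation}\label{eq:empty}
2\mid N_\chi\quad\text{and}\quad N/N_\chi\equiv2\pmod 4,
\end{equation}
in which there are no newforms. If $N$ is sufficiently large, then some newform in $S_k(\Gamma_0(N),\chi)$ has a Galois orbit of size at least
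\[\frac{2}{(k-1)\log(4p)}\cdot\log\left(\frac{\log N}{2\pi\log p}\right).\]
\end{theorem}

\begin{remark}
The case \eqref{eq:empty} is not singled out in \cite{BPR18}, but it has to be, since the new subspace then vanishes \cite[Theorem 1.2]{Ros24}. In both theorems our threshold for $N$ is absolute, whereas in \cite{BPR18} it may depend on $k$. The third theorem of \cite{BPR18}, on odd weights, rests on an unrelated argument and is not discussed here.
\end{remark}

\subsubsection*{Outline of the proofs}

We keep the first step of \cite{BPR18}: a nonzero algebraic integer with bounded conjugates can be very small only if its degree is large. The task is then to find a newform whose normalized eigenvalue $\lambda_f(p)$ is small but not zero. In \cite{BPR18} this is done by counting the eigenvalues in a short interval. That requires their limiting distribution and its density near $0$, Deligne's bound, and the Erd\H os--Tur\'an inequality of \cite{MS09}, which in turn rests on Beurling--Selberg approximation.

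We use a sign argument instead. For odd $m\ge 3$, consider
\[F(f)=\sum_{j=0}^{m-1}(-1)^j\,\frac{\sin((2j+1)\pi/m)}{\sin(\pi/m)}\,\lambda_f(p^{2j}).\]
By the Hecke relations, the product $(4\sin^2(\pi/m)-\lambda_f(p)^2)F(f)$ telescopes to a square which vanishes when $\lambda_f(p)=0$. So $F(f)>0$ forces $0<|\lambda_f(p)|\le2\pi/m$. By the trace formula $\lambda_f(p^{2j})$ is about $p^{-j}$ on average, and the same telescoping then shows that $F$ is positive on average. For example, when $m=3$ we have $F(f)=1-\lambda_f(p^4)=\lambda_f(p)^2(3-\lambda_f(p)^2)$, with average about $1-p^{-2}$.

For Theorem \ref{thm1}, the only input beyond basic newform theory is Serre's estimate for the trace of $T_n$, which \cite{BPR18} also uses. Section \ref{sec:2} is needed only for the nebentypus and the precise constants of Theorem \ref{thm2}.

The device behind $F$ is classical. Squares of orthogonal polynomials with some linear factors removed occur in the separation theorems of Chebyshev, Markov and Stieltjes \cite[Chapter III]{Sze75}. One such polynomial is used in \cite[Section 1.4]{DSV03} to prove Serre's theorem on large eigenvalues of regular graphs. The telescoping is the discrete form of Sturm's comparison argument.

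\subsubsection*{Limitations of the method}

The argument uses the traces of $T_n$ for $n$ up to $p^{2m-2}$ and produces an eigenvalue of size at most $2\pi/m$. Trace estimates valid up to a larger fixed power of $N$ would thus only improve the constant $2\pi$ in Theorem \ref{thm2}. As in \cite{BPR18}, the lower bound stays bounded when $p_N$ is as large as a fixed power of $\log N$.

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

We allow a nebentypus from the start, since this costs nothing. Let $k\ge2$, let $\chi$ be a character modulo $N$ with $\chi(-1)=(-1)^k$, and let $\Hc$ be the set of normalized newforms in $S_k(\Gamma_0(N),\chi)$. Fix a prime $p\nmid N$ and a square root $\eta$ of $\chi(p)p^{k-1}$. For $f\in\Hc$ put
\[\lambda_f(p^j)=a_f(p^j)/\eta^j.\]
The number $\lambda_f(p)$ is real, because $\overline{a_f(p)}=\overline\chi(p)a_f(p)$. If we write $\lambda_f(p)=\alpha+\alpha^{-1}$ with $\alpha\in\C^\times$, the Hecke relations give
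\begin{equation}\label{eq:hecke}
\lambda_f(p^{2j})=\alpha^{2j}+\alpha^{2j-2}+\dots+\alpha^{-2j}.
\end{equation}

The coefficient $a_f(p)$ is an algebraic integer, and its conjugates are the $p$-th coefficients of newforms of the same weight and level \cite[Corollary 12.4.5]{DI95}. Let $B\ge2p^{(k-1)/2}$ be an upper bound for the absolute values of all such coefficients. The trivial choice $B=2p^{k/2}$ is admissible: for the norm $\|g\|=\sup y^{k/2}|g(x+iy)|$, each of the $p+1$ terms defining $T_pg$ has norm $p^{k/2-1}\|g\|$.

We begin with the norm argument of \cite[Proposition 1]{BPR18}.

\begin{proposition}\label{prop}
If $f\in\Hc$ and $\lambda_f(p)\neq0$, then $B^{\deg K_f}\ge2/|\lambda_f(p)|$.
\end{proposition}

\begin{proof}
The norm of $a_f(p)$ from $K_f$ to $\Q$ is a nonzero integer, so
\[1\le|a_f(p)|\,B^{\deg K_f-1}\le\tfrac12|\lambda_f(p)|\,B^{\deg K_f}.\qedhere\]
\end{proof}

The next lemma takes the place of equidistribution.

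\begin{lemma}\label{lem:sign}
Let $m\ge3$ be odd. Suppose that, for some $X>0$,
\[\bigg|\sum_{f\in\Hc}\lambda_f(p^{2j})-\frac X{p^j}\bigg|\le\frac X{3m^2}\qquad(0\le j<m).\]
Then $0<|\lambda_f(p)|\le2\pi/m$ for some $f\in\Hc$.
\end{lemma}

\begin{proof}
Put $\delta=4\sin^2(\pi/m)$ and $w_j=\sin((2j+1)\pi/m)/\sin(\pi/m)$. Then $|w_j|\le m/2$ and
\[w_{j+1}+w_{j-1}=(2-\delta)w_j,\qquad w_0=w_m=1,\qquad w_{-1}=w_{m-1}=-1.\]
If a sequence $(u_j)_{j\ge-1}$ satisfies $u_{j+1}+u_{j-1}=(2-x)u_j$ for $j\ge0$, then
\[(\delta-x)w_ju_j=(w_ju_{j+1}-w_{j+1}u_j)-(w_{j-1}u_j-w_ju_{j-1}),\]
and summing over $j$ gives
\begin{equation}\label{eq:telescope}
(\delta-x)\sum_{j=0}^{m-1}w_ju_j=u_{-1}+u_0-u_{m-1}-u_m.
\end{equation}

We use this twice. First take $u_j=(-p)^{-j}$, for which $x=(p+1)^2/p>\delta$. As $m$ is odd, we get
\[\sum_{j=0}^{m-1}\frac{(-1)^jw_j}{p^j}=\frac{(p-1)(1+p^{-m})}{x-\delta}\ge\frac{p(p-1)}{(p+1)^2}\ge\frac29.\]
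The real numbers $F(f)=\sum_{j=0}^{m-1}(-1)^jw_j\lambda_f(p^{2j})$ therefore satisfy
\[\sum_{f\in\Hc}F(f)\ge\frac{2X}9-\frac{m^2}2\cdot\frac X{3m^2}>0,\]
and we may fix $f\in\Hc$ with $F(f)>0$.

Next take $u_{-1}=1$ and $u_j=(-1)^j\lambda_f(p^{2j})$ for $j\ge0$. By \eqref{eq:hecke}, the recurrence holds with $x=\lambda_f(p)^2$, and \eqref{eq:telescope} becomes
\[\big(\delta-\lambda_f(p)^2\big)F(f)=2+\lambda_f(p^{2m})-\lambda_f(p^{2m-2})=(\alpha^m+\alpha^{-m})^2.\]
Now $\alpha^m+\alpha^{-m}$ is an odd polynomial in $\lambda_f(p)$ with integer coefficients. So the right-hand side is nonnegative, and it vanishes if $\lambda_f(p)=0$. Since $F(f)>0$, we conclude that $0<\lambda_f(p)^2\le\delta\le(2\pi/m)^2$.
\end{proof}

The hypothesis of Lemma \ref{lem:sign} is supplied by the trace formula. Write $\psi(M)=M\prod_{\ell\mid M}(1+1/\ell)$, where $\ell$ denotes a prime. For $N_\chi\mid M$ and $(r,M)=1$, the estimate
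\begin{equation}\label{eq:trace}
\frac{\tr\big(T_{r^2}\mid S_k(\Gamma_0(M),\chi)\big)}{\chi(r)r^{k-1}}=\frac{k-1}{12}\cdot\frac{\psi(M)}r+O_\varepsilon\big((r^A+M^{1/2})(rM)^\varepsilon\big)
\end{equation}
holds with $A=3$. This is \cite[Proposition 4]{Ser97}, with the dependence on $r$ written out as in \cite[(1.2)]{Pet18}. (Lemma \ref{lem:trace} below proves it with $A=1$.)

A newform of level $M'\mid M$ contributes $\tau(M/M')$ times to this trace, where $\tau$ is the divisor function. The Dirichlet inverse of $\tau$ is the multiplicative function $\beta$ with $\beta(\ell)=-2$, $\beta(\ell^2)=1$ and $\beta(\ell^e)=0$ for $e\ge3$. Inverting \eqref{eq:trace} with $r=p^j$, we obtain
\begin{equation}\label{eq:new}
\sum_{f\in\Hc}\lambda_f(p^{2j})=\frac X{p^j}+O_\varepsilon\big((p^{Aj}+N^{1/2})(p^jN)^\varepsilon\big),
\end{equation}
where, by multiplicativity,
\[X=\frac{k-1}{12}\sum_{N_\chi\mid M\mid N}\beta(N/M)\psi(M)=\frac{k-1}{12}\,N\prod_{\ell\mid N}\gamma_\ell.\]
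Here $\gamma_\ell=\ell^{-e}\sum_{i=0}^{e-s}\beta(\ell^i)\psi(\ell^{e-i})$ if $\ell^e\,\|\,N$ and $\ell^s\,\|\,N_\chi$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\chi$ be trivial. According as $e=1$, $e=2$ or $e\ge3$, the factor $\gamma_\ell$ equals
\[1-\frac1\ell,\qquad1-\frac1\ell-\frac1{\ell^2},\qquad\Big(1+\frac1\ell\Big)\Big(1-\frac1\ell\Big)^2.\]
All of these are at least $1/4$, so
\begin{equation}\label{eq:X}
X\gg4^{-\omega(N)}N\gg_\varepsilon N^{1-\varepsilon}.
\end{equation}
Using only \eqref{eq:new} and \eqref{eq:X}, we show that for large $N$ some $f\in\Hc$ satisfies
\begin{equation}\label{eq:main}
B^{\deg K_f}\ge\frac L\pi,\qquad\text{where }L=\frac{\log N}{2A\log p}.
\end{equation}
The case $j=0$ of \eqref{eq:new} shows that $\Hc$ is not empty, which is enough if $L\le\pi$. If $L>\pi$, let $m$ be the odd integer in $[L,L+2)$. For $j<m$ we have $j<L+1<4L/3$, so $p^{Aj}\le N^{2/3}$ and the error in \eqref{eq:new} is $O(N^{3/4})$. On the other hand $m\ll\log N$, so $X/m^2\gg N^{4/5}$. Hence Lemma \ref{lem:sign} applies once $N$ exceeds an absolute constant, and Proposition \ref{prop} gives $B^{\deg K_f}\ge m/\pi\ge L/\pi$.

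Finally take $p=p_N$, $A=3$ and $B=2p^{k/2}$ in \eqref{eq:main}, and put $d=\deg K_f$. Since $6\pi\log p\le(2p)^2$ and $kd\ge2$,
\[\log N\le(2p)^{2+kd/2}\le(2p)^{3kd/2}.\]
The theorem follows on taking logarithms.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

To obtain the constant $2\pi$ from \eqref{eq:main} we need $A=1$. This comes from bounding the terms of the trace formula in absolute value.

\begin{lemma}\label{lem:trace}
The estimate \eqref{eq:trace} holds with $A=1$.
\end{lemma}

\begin{proof}
By the Eichler--Selberg formula, in the form given by Cohen and Oesterl\'e (see \cite[(34)]{Ser97}, or \cite[Theorem 3]{Pop18} and the remark after it), the trace is the sum of the following terms.
\begin{itemize}
\item The main term $\frac{k-1}{12}\psi(M)\chi(r)r^{k-2}$.
\item A hyperbolic term, of absolute value at most
\[\sum_{a\mid r^2}\min(a,r^2/a)^{k-1}\sum_{c\mid M}\varphi\big((c,M/c)\big)\le r^{k-1}\tau(r^2)\tau(M)M^{1/2}.\]
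\item The term $\sum_{a\mid r^2}a\ll_\varepsilon r^{2+\varepsilon}$, present only if $k=2$ and $\chi$ is trivial.
\item The elliptic term
\[E=-\frac12\sum_{|t|<2r}\frac{\rho^{k-1}-\overline\rho^{\,k-1}}{\rho-\overline\rho}\sum_gh_0\Big(\frac{-D}{g^2}\Big)\frac{\psi(M)}{\psi(M/b)}\sum_x\chi(x).\]
\end{itemize}
In the last formula $D=4r^2-t^2$ and $\rho=(t+i\sqrt D)/2$. The integer $g\ge1$ is such that $-D/g^2$ is a discriminant, $h_0$ is the class number divided by half the number of units, and $b=(g,M)$. The variable $x$ runs over the classes modulo $M$ with $x^2-tx+r^2\equiv0\pmod{Mb}$, a condition that depends only on $x$ modulo $M$. It suffices to show that $E\ll_\varepsilon r^k(rM)^\varepsilon$.

The polynomial $x^2-tx+r^2$ has at most $\tau(Q)(D,Q)^{1/2}$ roots modulo any $Q\ge1$. Indeed, fix one root $y$. Every root $x$ has $Q\mid(x-y)(x+y-t)$, so there is a factorization $Q=uv$ with
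\[x\equiv y\pmod u,\qquad x\equiv t-y\pmod v.\]
This system has at most $(u,v)$ solutions modulo $Q$, and none unless $(u,v)\mid2y-t$. In that case $(u,v)^2$ divides $(D,Q)$, because $(2y-t)^2\equiv-D\pmod Q$.

We apply this with $Q=Mb$, which divides $M^2$. Each $x$ in $E$ accounts for $b$ roots modulo $Q$, and $\psi(M)/\psi(M/b)\le2^{\omega(M)}b$. Hence
\[\frac{\psi(M)}{\psi(M/b)}\sum_x|\chi(x)|\ll_\varepsilon M^\varepsilon(D,M^2)^{1/2}.\]
The quotient involving $\rho$ is at most $2r^{k-1}D^{-1/2}$ in absolute value, and the standard bound for class numbers gives $\sum_gh_0(-D/g^2)\ll_\varepsilon D^{1/2+\varepsilon}$. Therefore
\[E\ll_\varepsilon r^{k-1}(rM)^\varepsilon\sum_{|t|<2r}(D,M^2)^{1/2}.\]
Since $D=(2r-t)(2r+t)$, the last sum is at most
\[\sum_{|t|<2r}\frac{(2r-t,M^2)+(2r+t,M^2)}2=\sum_{0<n<4r}(n,M^2)\le4r\,\tau(M^2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
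The factors $\gamma_\ell$ with $\ell\nmid N_\chi$ are as before. If $\ell\mid N_\chi$, then $\gamma_\ell/(1+1/\ell)$ equals $1$, $1-2/\ell$ or $(1-1/\ell)^2$, according as $e-s$ is $0$, $1$ or at least $2$. Thus $\gamma_\ell\ge1/4$ unless $\ell=2$ and $e-s=1$, which is the excluded case \eqref{eq:empty}. So \eqref{eq:X} holds, and with it \eqref{eq:main}.

We may take $A=1$ by Lemma \ref{lem:trace}, and $B=2p^{(k-1)/2}$ by Deligne's bound \cite[Th\'eor\`eme 8.2]{Del74}. As $B\le(4p)^{(k-1)/2}$, some $f\in\Hc$ satisfies
\[\deg K_f\cdot\frac{k-1}2\log(4p)\ge\log\left(\frac{\log N}{2\pi\log p}\right),\]
and its Galois orbit has $\deg K_f$ elements.
\end{proof}

\end{document}
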